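\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\CH}{\op{CH}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newenvironment{proof}{\noindent{\it Proof}:}{\hfill$\square$\vskip 4mm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
\newtheorem{observ}[prop]{Observation}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{On rational points of derived equivalent K3 surfaces}
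\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hassett and Tschinkel asked whether the existence of a rational point is a derived invariant of K3 surfaces. We show that it is not: over $\cc(t)$ there are two derived equivalent K3 surfaces of degree $12$, exactly one of which has a rational point. The same happens over $\rr(t)$ and $\qq_p(t)$. Over suitable finitely generated fields, the existence of points can be prescribed arbitrarily on any finite number of derived equivalent K3 surfaces.
\end{abstract}

\section{Introduction}

Two smooth projective varieties over a field $k$ are {\it derived equivalent} if there is a $k$-linear exact equivalence between their bounded derived categories of coherent sheaves. For K3 surfaces this relation is close to isomorphism. By the results of Mukai \cite{Mu87} and Orlov \cite{Or97}, derived equivalent complex K3 surfaces are moduli spaces of sheaves on each other, and each equivalence class is finite \cite[Chapter 16]{Hu}. Hassett and Tschinkel \cite{HT} asked whether, for derived equivalent K3 surfaces $X$ and $Y$ over an arbitrary field $k$, the condition $X(k)\neq\emptyset$ implies $Y(k)\neq\emptyset$.

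The answer is positive over finite fields, by Lieblich--Olsson \cite{LO} and Huybrechts \cite[Chapter 16]{Hu}. It was shown in \cite{HT} to be positive over $\rr$ and, under assumptions on the reduction, over $\cc((t))$ and $p$-adic fields. Counter-examples were found for {\it twisted} K3 surfaces by Ascher, Dasaratha, Perry and Zhou \cite{ADPZ}, and for torsors under abelian varieties and hyperk\"ahler fourfolds by Addington, Antieau, Frei and Honigs \cite{AAFH}. To our knowledge, the question for K3 surfaces themselves has remained open.

Here we answer it in the negative. The surface $X$ has a point over its own function field, and a point of $Y$ over this field is a rational map $X\dashrightarrow Y$. When the two surfaces are generic in moduli and not isomorphic, such a map can't be dominant (Proposition \ref{dom}). We deduce this from the theorem of Chen \cite{Ch}, extended by Karzhemanov and Konovalov \cite{KK}, on rational self-maps of a very general K3 surface. A map which is not dominant produces a zero-cycle of degree $2$ on $Y$, and this can be excluded by taking a generic member of a linear system. We obtain two kinds of examples. In Theorem \ref{many}, points exist on a prescribed subset of $n$ derived equivalent surfaces. In Theorem \ref{twelve}, the surfaces are Mukai's dual linear sections of the spinor varieties, and the field is purely transcendental over $\qq$.

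The second example has $66$ parameters, which we then reduce to one. The theorem of Graber, Harris, Mazur and Starr \cite{GHMS} would give an example over the function field of some complex curve. We show that, for families of K3 surfaces over a projective space, {\it rational} curves are sufficient (Theorem \ref{restr}). This gives our main result, Theorem \ref{main}: the existence of a point is not a derived invariant of K3 surfaces over $\kappa(t)$, for any field $\kappa$ of large enough transcendence degree over $\qq$. The method does not apply to number fields or to $p$-adic fields, and we leave the question open for these.

\section{Generic examples}
\label{sec-gen}

All fields have characteristic zero. In this section they also have cardinality at most that of $\cc$, so their algebraic closures embed into $\cc$.

Let $\cF_{2d}$ be the coarse moduli space of primitively polarised K3 surfaces of degree $2d$. It is an irreducible variety of dimension $19$ over $\qq$. We call a K3 surface $X/k$ {\it generic of degree $2d$} if $X_{\ov{k}}$ has a polarisation whose moduli point lies over the generic point of $\cF_{2d}$. The geometric Picard group of such a surface has rank one. The generic complex K3 surfaces of a given degree form a single orbit of $\op{Aut}(\cc)$.

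We use the following theorem of Chen \cite{Ch}, which is also a special case of the main result of \cite{KK}: {\it a very general complex polarised K3 surface of degree $2d$ has no dominant rational self-map of degree $>1$.} A very general surface is generic, and the conclusion is invariant under $\op{Aut}(\cc)$. So, it holds for every generic complex K3 surface.

\begin{prop}
\label{dom}
Let $X$ and $Y$ be derived equivalent complex K3 surfaces, one of which is generic. Then both are generic of the same degree. If there is a dominant rational map $X\dashrightarrow Y$, then $X\cong Y$.
\end{prop}

\begin{proof}
The transcendental lattices of $X$ and $Y$ are isometric, so both surfaces have Picard rank one and the same degree. Each is a moduli space of sheaves on the other. Hence, they are defined over the same algebraically closed subfields of $\cc$. Being generic means that all such subfields have transcendence degree $\geq 19$. This proves the first claim.

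Thus $Y\cong X^{\gamma}$, for some $\gamma\in\op{Aut}(\cc)$. Conjugation by $\gamma$ preserves derived equivalence, so it permutes the finite set of isomorphism classes of K3 surfaces derived equivalent to $X$. Hence, $X^{\gamma^n}\cong X$, for some $n>0$. If $f:X\dashrightarrow Y$ is dominant, its conjugates give a chain
$$
X\dashrightarrow X^{\gamma}\dashrightarrow\ldots\dashrightarrow X^{\gamma^n}\cong X,
$$
whose composition has degree $\deg(f)^n$. By the theorem of Chen, $\deg(f)=1$. Finally, birational K3 surfaces are isomorphic.
\end{proof}

The next result treats conics as well as points, since this is needed in Section \ref{sec-one}.

\begin{prop}
\label{crit}
Let $X_1,\ldots,X_n,Y$ be derived equivalent generic K3 surfaces over $k$, where $n\geq 0$. Suppose that $Y$ has no zero-cycle of degree $2$, and that no $X_i$ is isomorphic to $Y$ over $\ov{k}$. Let $K=k(X_1\times\ldots\times X_n)$. Then there is no $K$-morphism from a smooth conic to $Y_K$. In particular, $Y(K)=\emptyset$.
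\end{prop}

\begin{proof}
Such a morphism gives a rational map $g:W\dashrightarrow Y$ over $k$, where $W$ is geometrically integral and has a morphism to $\prod_iX_i$ whose generic fiber is a smooth conic. Let $Z\subset Y$ be the closure of the image of $g$. It is geometrically integral. If $Z$ is a point, it is a rational point. If $Z$ is a curve of geometric genus zero, the anticanonical class of its normalisation has degree $2$. Both cases contradict our assumption. So, $Z$ is either a curve of positive geometric genus, or $Y$ itself. In particular, $Z_{\ov{k}}$ has positive dimension and is not covered by rational curves.

Now pass to $\ov{k}$. The map $g$ has to contract the general fiber of $W\to\prod_iX_i$. So, it factors through a dominant map $h:\prod_iX_i\dashrightarrow Z$. Restrict $h$ to a general slice
$$
\{x_1\}\times\ldots\times X_i\times\ldots\times\{x_n\}.
$$
By Proposition \ref{dom}, the slice does not dominate $Y$. As $H^0(X_i,\Omega^1)=0$, the closure of its image is a point or a rational curve. These images sweep out a dense subset of $Z$, so they are points. This holds for every $i$. Hence, $h$ is constant, a contradiction.

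For the last claim, note that a rational point gives a constant morphism from $\pp^1$.
\end{proof}

To control zero-cycles, we use the standard localisation argument for the generic member of a linear system (cf. \cite[proof of Theorem 2.2]{Vi}).

\begin{observ}
\label{chow}
Let $\Sigma$ be a smooth projective variety over $\kappa$, and ${\mathcal E}$ be a globally generated vector bundle on it. Let $F$ be the function field of the affine space $H^0(\Sigma,{\mathcal E})$, and $S\subset\Sigma_F$ be the zero scheme of the generic section. Then the restriction $\CH^*(\Sigma)\to\CH^*(S)$ is surjective.
\end{observ}

\begin{proof}
The incidence variety $I=\{(x,s)\,|\,s(x)=0\}$ is a vector bundle over $\Sigma$, so $\CH^*(I)=\CH^*(\Sigma)$. The scheme $S$ is the generic fiber of the other projection of $I$, so $\CH^*(I)\to\CH^*(S)$ is surjective.
\end{proof}

Let us recall the description of the derived equivalent surfaces. Let $X/k$ be generic of degree $2d$, with $d$ even, and suppose that its polarisation $H$ is a line bundle defined over $k$. For a decomposition $d=rs$ into coprime factors $r<s$, let $M_X(r,s)$ be the moduli space of stable sheaves on $X$ with Mukai vector $(r,H,s)$. Over $\ov{k}$, these are pairwise non-isomorphic K3 surfaces, the universal sheaves define derived equivalences with $X$, and $M_X(1,d)\cong X$; see \cite{Mu87}, \cite{Or97}, \cite{HLOY}.

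The sheaves in question have Hilbert polynomial
$$
P(m)=rd\,m^2+2d\,m+r+s.
$$
The numbers $P(0)=r+s$ and $P(1)-P(-1)=4d$ are coprime. Hence, the construction of \cite[Section 4.6]{HL} gives a universal sheaf over $k$ itself. A Fourier--Mukai functor which is an equivalence over $\ov{k}$ is an equivalence \cite[Lemma 2.12]{Or02}. So, $M_X(r,s)$ is derived equivalent to $X$ over $k$.

The universal sheaf transforms a zero-cycle of degree $n$ on $M_X(r,s)$ into a class in $K_0(X)$ with Mukai vector $(nr,nH,ns)$. The second Chern class of the latter is a zero-cycle on $X$ of degree
\begin{equation}
\label{c2}
n^2d+n(r-s).
\end{equation}

\begin{thm}
\label{many}
For any $n$ and any subset $I\subset\{1,\ldots,n\}$, there are a finitely generated field $K$ and derived equivalent K3 surfaces $X_1,\ldots,X_n$ over it, such that $X_i(K)\neq\emptyset$ if and only if $i\in I$.
\end{thm}

\begin{proof}
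Let $S/F$ be the generic intersection of two divisors of bidegree $(1,2)$ in $\pp^1_{\qq}\times\pp^3_{\qq}$. It is a K3 surface. The two hyperplane classes on it satisfy $h_1^2=0$ and $h_1h_2=h_2^2=4$. By Observation \ref{chow}, all zero-cycles on $S$ have degree divisible by $4$.

Choose $a\geq 1$ so that $d=4a+2$ has at least $n$ decompositions into coprime factors $r<s$. The class $H=ah_1+h_2$ is very ample, with $H^2=2d$. It is also geometrically primitive. Indeed, if $H$ is divisible by $m$, then $m$ divides $H\cdot h_1=4$ and $m^2$ divides $d$, so $m=1$.

Thus $(S,H)$ defines an $F$-point of the Hilbert scheme of primitively embedded K3 surfaces of degree $2d$ in $\pp^{d+1}_{\qq}$. This scheme is smooth. Let $k$ be the function field of the component containing our point, and $X/k$ be the corresponding surface. It is generic of degree $2d$. Zero-cycles specialise from $X$ to $S$ with the same degree. So, their degrees on $X$ are divisible by $4$ as well.

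Let $X_1,\ldots,X_n$ be $n$ different surfaces of the form $M_X(r,s)$. By (\ref{c2}), a zero-cycle of degree $2$ on one of them would give a zero-cycle of degree $4d+2(r-s)$ on $X$. This is impossible, since $r-s$ is odd. Take $K=k(\prod_{i\in I}X_i)$. The surfaces $X_i$, for $i\in I$, have tautological $K$-points, and the others have no $K$-points by Proposition \ref{crit}.
\end{proof}

In degree $12$ the field can be chosen purely transcendental. Let $S^+$ and $S^-$ be the half-spin representations of the split group $\op{Spin}_{10}$ over $\qq$. They have dimension $16$ and are dual to each other. Let $\Sigma^{\pm}\subset\pp(S^{\pm})$ be the spinor varieties, which have dimension $10$ and degree $12$. For $L\in G=\op{Gr}(8,S^+)$, set
$$
X_L=\Sigma^+\cap\pp(L),\qquad Y_L=\Sigma^-\cap\pp(L^{\perp}).
$$
Mukai proved that, for a general $L\in G(\cc)$, these are K3 surfaces of degree $12$, that the resulting map $G\dashrightarrow\cF_{12}$ is dominant \cite{Mu88}, and that $Y_L\cong M_{X_L}(2,3)$ \cite{Mu99}. Denote by $X$ and $Y$ the generic fibers of the two families, defined over $\qq(G)$.

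The total space $\cX=\{(x,L)\,|\,x\in X_L\}$ is a Zariski locally trivial $\op{Gr}(7,15)$-bundle over the rational variety $\Sigma^+$. So, $\qq(\cX)$ is purely transcendental of degree $66$ over $\qq$.

\begin{thm}
\label{twelve}
The surfaces $X$ and $Y$ are derived equivalent over $\qq(G)$. The surface $X$ has a point over $\qq(\cX)$, while no smooth conic over $\cc(\cX)$ has a morphism to $Y_{\cc(\cX)}$.
\end{thm}

\begin{proof}
The surfaces $Y$ and $M_X(2,3)$ are geometrically isomorphic. A complex K3 surface of Picard rank one and degree $>2$ has no non-trivial automorphisms \cite[Corollary 15.2.12]{Hu}. So, the isomorphism is unique and descends to $\qq(G)$. Thus $Y$ is derived equivalent to $X$, and is not geometrically isomorphic to $X\cong M_X(1,6)$.

The group $\CH^2(\Sigma^-_{\cc})$ is generated by the square of the hyperplane class \cite[\S 86]{EKM}. The zero scheme of the generic section of $\cO(1)^{\oplus 8}$ on $\Sigma^-_{\cc}$ is obtained from $Y_{\cc(G)}$ by a field extension. By Observation \ref{chow}, all zero-cycles on $Y_{\cc(G)}$ have degree divisible by $12$.

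It remains to note that $\qq(\cX)$ is the function field of $X$, and to apply Proposition \ref{crit} with $k=\cc(G)$.
\end{proof}

\section{A reduction to one variable}
\label{sec-one}

In this section $N\geq 2$ and $K=\cc(\pp^N)$.

\begin{defi}
A generic curve of degree $e\geq 1$ consists of an algebraically closed field $E\supset\cc$ and polynomials $p_0,\ldots,p_N\in E[t]$ of degree $e$, whose $(N+1)(e+1)$ coefficients are algebraically independent over $\cc$.
\end{defi}

A generic curve gives a morphism $\varphi=(p_0:\ldots:p_N):\pp^1_E\to\pp^N_{\cc}$ and an embedding $K\subset E(t)$. The image of $\varphi$ misses every closed subset of $\pp^N_{\cc}$ of codimension $\geq 2$. For $e=1$ and $e=2$ we speak of a {\it generic line} and a {\it generic conic}. We say that a $K$-scheme $Z$ {\it has a point over} the curve if $Z(E(t))\neq\emptyset$.

\begin{prop}
\label{spec}
\begin{itemize}
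\item[$(1)$] If a proper $K$-scheme has a point over some generic curve of degree $e$, then it has a point over every generic curve of degree $\leq e$.
\item[$(2)$] For any generic curve, $K$ is algebraically closed in $E(t)$, and $K\cap E=\cc$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $(E,p_i)$ and $(E',p'_i)$ be the two curves. Send the coefficients of the $p_i$ to those of the $p'_i$, the missing ones being zero. This homomorphism of $\cc$-algebras extends to a place of $E$ with values in $E'$. Its Gauss extension is a place of $E(t)$ with values in $E'(t)$ which is the identity on $K$. Now apply the valuative criterion of properness.

(2) If a finite extension $K'$ of $K$ embeds into $E(t)$, then by (1), $\op{Spec}(K')$ has a point over a generic line. But by the theorem of Bertini, an irreducible finite cover of an open subset of $\pp^N$ stays irreducible over a generic line. So, $K'=K$. Finally, $\varphi(0)$ and $\varphi(\infty)$ are independent generic points of $\pp^N$. A non-constant rational function takes different values at them, and so does not belong to $E$.
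\end{proof}

Let $U\subset\pp^N$ be open with complement of codimension $\geq 2$. Let $\pi:\cZ\to U$ be a proper surjective morphism from a smooth irreducible variety, with generic fiber $Z$. Put $\omega_{\pi}=\omega_{\cZ}\otimes\pi^*\omega_U^{-1}$. A point of $Z$ over a generic curve extends to a morphism $\sigma:\pp^1_E\to\cZ$ lifting $\varphi$.

\begin{prop}
\label{bound}
If the point lies over the generic point of $Z$, then $\deg\sigma^*\omega_{\pi}\leq\dim(Z)$.
\end{prop}

\begin{proof}
Spread $\sigma$ out to a dominant morphism $T\times\pp^1\to\cZ$, where $T$ is a smooth complex variety dominating the space $H^0(\pp^1,\cO(e))^{N+1}$ of coefficients. Let $\tau\in T(\cc)$ be general, and $\sigma_{\tau}$, $\varphi_{\tau}$ be the corresponding curves in $\cZ$ and $\pp^N$.

By generic smoothness, the bundle $\sigma_{\tau}^*T_{\cZ}$ is generically generated by global sections. So, it is a sum of line bundles of non-negative degree, and
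$$
h^0(\sigma_{\tau}^*T_{\cZ})=\deg\sigma_{\tau}^*T_{\cZ}+N+\dim(Z).
$$
Similarly, $h^0(\varphi_{\tau}^*T_{\pp^N})=\deg\varphi_{\tau}^*T_{\pp^N}+N$. By generic smoothness and the Euler sequence, the composition
$$
T_{\tau}T\to H^0(\sigma_{\tau}^*T_{\cZ})\to H^0(\varphi_{\tau}^*T_{\pp^N})
$$
is surjective. Comparing the dimensions of the last two spaces, we get the claim.
\end{proof}

The next statement is close to the results of Graber and Starr \cite{GS} on families of abelian varieties, where the degeneration of a conic to a pair of lines is also used. We give a direct proof.

\begin{prop}
\label{curves}
Let $Z$ be a smooth projective geometrically connected curve of genus $g\geq 1$ over $K$. If $Z$ has a point over a generic conic, then $Z(K)\neq\emptyset$.
\end{prop}

\begin{proof}
Suppose that $Z(K)=\emptyset$.

We first show that $Z$ does not become constant over a generic line. Assume that $Z_{E(t)}\cong\Gamma_{E(t)}$, for a curve $\Gamma/E$. The moduli point of $Z$ is then defined over $K\cap E=\cc$. So, $\Gamma$ comes from a complex curve $\Gamma_0$.

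If $g\geq 2$, the finite $K$-scheme $\op{Isom}(\Gamma_{0,K},Z)$ has an $E(t)$-point. By Proposition \ref{spec}(2), it has a $K$-point, and so $Z(K)\neq\emptyset$.

If $g=1$, the same argument for elliptic curves shows that the Jacobian of $Z$ is $J_K$, for a complex elliptic curve $J$. The class of $Z$ in $H^1(K,J)$ is the image of some $\xi\in H^1(K,J[n])$. As $Z(E(t))\neq\emptyset$, the restriction of $\xi$ to $E(t)$ comes from the group $J(E(t))/n=J(E)/n=0$. By Proposition \ref{spec}(2), $\xi=0$, and again $Z(K)\neq\emptyset$. So, both cases are impossible.

Next, choose $\pi:\cZ\to U$ as above, so that $\pi$ is flat and $\omega_{\pi}$ has non-negative degree on all curves contained in geometric fibers. To obtain it, take a smooth model of $Z$ over an open subset of $\pp^N$. Near the generic point of each missing divisor, glue in a spreading of the minimal regular model \cite[Section 9.3]{Liu}. Then remove a subset of codimension $\geq 2$ from the base.

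We claim that every lifting $\sigma$ of a generic line satisfies
\begin{equation}
\label{line}
\deg\sigma^*\omega_{\pi}\geq 1.
\end{equation}
Indeed, $S=\cZ\times_U\pp^1_E$ is a smooth projective surface over $E$, and $\sigma$ is a section of $S\to\pp^1_E$ with $\sigma^2=-\deg\sigma^*\omega_{\pi}$. Suppose that $\sigma^2\geq 0$, and let $S'$ be the blow-up of $\sigma^2$ distinct points of this section. The strict transform of $\sigma$ is a smooth rational curve with self-intersection zero. So, it is a fiber of a ruling $S'\to\Gamma$. It meets the fibers of $S'\to\pp^1_E$ once. Hence, $S'\to\Gamma\times\pp^1_E$ is birational, and $Z_{E(t)}\cong\Gamma_{E(t)}$. This was excluded above.

Now take vectors $a,b,c\in E^{N+1}$ whose coordinates are algebraically independent over $\cc$, with $E$ algebraically closed. Map the surface
$$
\cC=\{uv=sw^2\}\subset\pp^2_{E[[s]]}
$$
to $\pp^N$ by $(u:v:w)\mapsto ua+vb+wc$. Its special fiber consists of two generic lines, so the image of $\cC$ lies in $U$. Its geometric generic fiber is the generic conic $t^2a+tc+sb$. By our hypothesis and Proposition \ref{spec}(1), this conic has a lifting $\sigma$, which is defined over $E((s^{1/m}))$, for some $m$.

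Make the base change to $E[[s^{1/m}]]$, which keeps $\cC$ normal, and let $\cC'\subset\cC\times_U\cZ$ be the closure of the graph of $\sigma$. The morphism $\cC'\to\cC$ is proper and birational. So, the special fiber of $\cC'$ consists of liftings of the two lines, each with multiplicity one, and of curves lying in geometric fibers of $\pi$. The degree of the pull-back of $\omega_{\pi}$ is the same on both fibers of $\cC'$. By (\ref{line}), we get $\deg\sigma^*\omega_{\pi}\geq 2$.

On the other hand, the point of $Z$ given by $\sigma$ can't lie over a closed point, as such a point would be rational by Proposition \ref{spec}(2). So, $\deg\sigma^*\omega_{\pi}\leq 1$ by Proposition \ref{bound}. This is a contradiction.
\end{proof}

\begin{thm}
\label{restr}
Let $Y$ be a K3 surface over $K$, such that $Y_{\ov{K}}$ is not defined over $\cc$. Suppose that there is no $K$-morphism from a smooth conic to $Y$. Then, for all large $e$, the surface $Y$ has no point over a generic curve of degree $e$.
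\end{thm}

\begin{proof}
Let $\pi:\cY\to\pp^N$ be a morphism from a smooth projective variety, with generic fiber $Y$. We use the following theorem of Kawamata \cite[Theorem 1.1]{Ka}: if the geometric generic fiber has a good minimal model, then, for some $m>0$, the Iitaka dimension of $\det(\pi_*\omega_{\pi}^{\otimes m})$ is at least the variation of $\pi$.

In our case the sheaf $\pi_*\omega_{\pi}^{\otimes m}$ is torsion-free of rank one, and the variation is positive. So, outside a subset of codimension $\geq 2$, this sheaf is $\cO(l)$, with $l\geq 1$. Over the complement of that subset, we get a non-zero map
\begin{equation}
\label{pos}
\pi^*\cO(l)\to\omega_{\pi}^{\otimes m}.
\end{equation}

Let $e>2m$, and suppose that $Y$ has a point over a generic curve of degree $e$. Let $Z\subset Y$ be the closure of the image of $\op{Spec}(E(t))$. Since $K(Z)\subset E(t)$, the variety $Z$ is geometrically integral by Proposition \ref{spec}(2).

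If $\dim(Z)=0$, then $Z$ is a rational point. It gives a constant morphism $\pp^1_K\to Y$, contrary to the assumption.

If $\dim(Z)=1$, then the normalisation of $Z$ is not a conic, and so has positive genus. By Proposition \ref{spec}(1), it has a point over a generic conic. By Proposition \ref{curves}, it has a rational point, which is impossible as before.

If $Z=Y$, the map (\ref{pos}) stays non-zero along the corresponding lifting $\sigma$. Hence,
$$
\deg\sigma^*\omega_{\pi}\geq le/m>2.
$$
This contradicts Proposition \ref{bound}.
\end{proof}

We can now prove the main result.

\begin{thm}
\label{main}
There is an integer $n_0$ with the following property. For any field $\kappa$ of transcendence degree $\geq n_0$ over $\qq$, there are derived equivalent K3 surfaces $X$ and $Y$ of degree $12$ over $\kappa(t)$, such that
$$
X(\kappa(t))\neq\emptyset\qquad\text{and}\qquad Y(\ov{\kappa}(t))=\emptyset.
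$$
In particular, such surfaces exist over $\cc(t)$, $\rr(t)$ and $\qq_p(t)$.
\end{thm}

\begin{proof}
Take $X$ and $Y$ from Theorem \ref{twelve}, and fix an isomorphism $\qq(\cX)\cong\qq(\pp^{66})$. The moduli map of the family $Y_L$ is dominant, so $Y_K$ is not geometrically defined over $\cc$. Thus Theorem \ref{restr} applies to $Y_K$. Choose $e$ as in that theorem, and put $n_0=67(e+1)$.

Choose polynomials $p_0,\ldots,p_{66}\in\kappa[t]$ of degree $e$, with coefficients algebraically independent over $\qq$. They define an embedding $\qq(\cX)\subset\kappa(t)$. After extension of scalars along it, $X$ and $Y$ are derived equivalent, and $X$ has a rational point.

Let $E$ be an algebraic closure of the field of fractions of $\ov{\kappa}\otimes_{\ov{\qq}}\cc$. In $E$, our coefficients are algebraically independent over the second factor $\cc$. So, they define a generic curve of degree $e$. By Theorem \ref{restr}, $Y(E(t))=\emptyset$, and hence $Y(\ov{\kappa}(t))=\emptyset$.
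\end{proof}

\begin{rem}
{\rm
The absence of points on $Y$ in Theorem \ref{main} is not detected by degrees of zero-cycles. The construction of $X$ and $Y$ is symmetric in $S^+$ and $S^-$, so $X\cong M_Y(2,3)$. By (\ref{c2}), the rational point of $X$ gives a zero-cycle of degree $5$ on $Y$. The square of the hyperplane class has degree $12$. Hence, $Y$ has a zero-cycle of degree one over $\kappa(t)$.
}
\end{rem}

\begin{thebibliography}{99}

\bibitem{AAFH}
N.~Addington, B.~Antieau, S.~Frei, K.~Honigs, {\it Rational points and derived equivalence}, Compos. Math. {\bf 157} (2021), 1036--1050.

\bibitem{ADPZ}
K.~Ascher, K.~Dasaratha, A.~Perry, R.~Zhou, {\it Rational points on twisted K3 surfaces and derived equivalences}, in: Brauer groups and obstruction problems, Progr. Math. {\bf 320}, Birkh\"auser, 2017.

\bibitem{Ch}
X.~Chen, {\it Self rational maps of K3 surfaces}, arXiv:1008.1619.

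\bibitem{EKM}
R.~Elman, N.~Karpenko, A.~Merkurjev, {\it The algebraic and geometric theory of quadratic forms}, AMS Colloquium Publ. {\bf 56}, 2008.

\bibitem{GHMS}
T.~Graber, J.~Harris, B.~Mazur, J.~Starr, {\it Rational connectivity and sections of families over curves}, Ann. Sci. \'Ecole Norm. Sup. {\bf 38} (2005), 671--692.

\bibitem{GS}
T.~Graber, J.~Starr, {\it Restriction of sections for families of abelian varieties}, in: A celebration of algebraic geometry, Clay Math. Proc. {\bf 18}, AMS, 2013.

\bibitem{HT}
B.~Hassett, Yu.~Tschinkel, {\it Rational points on K3 surfaces and derived equivalence}, in: Brauer groups and obstruction problems, Progr. Math. {\bf 320}, Birkh\"auser, 2017.

\bibitem{HLOY}
S.~Hosono, B.~Lian, K.~Oguiso, S.-T.~Yau, {\it Fourier--Mukai partners of a K3 surface of Picard number one}, in: Vector bundles and representation theory, Contemp. Math. {\bf 322}, AMS, 2003.

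\bibitem{Hu}
D.~Huybrechts, {\it Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{HL}
D.~Huybrechts, M.~Lehn, {\it The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{KK}
I.~Karzhemanov, G.~Konovalov, {\it Rational maps and K3 surfaces}, Israel J. Math. (2025).

\bibitem{Ka}
Y.~Kawamata, {\it Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. {\bf 363} (1985), 1--46.

\bibitem{LO}
M.~Lieblich, M.~Olsson, {\it Fourier--Mukai partners of K3 surfaces in positive characteristic}, Ann. Sci. \'Ecole Norm. Sup. {\bf 48} (2015), 1001--1033.

\bibitem{Liu}
Q.~Liu, {\it Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem{Mu87}
S.~Mukai, {\it On the moduli space of bundles on K3 surfaces, I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Oxford University Press, 1987.

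\bibitem{Mu88}
S.~Mukai, {\it Curves, K3 surfaces and Fano 3-folds of genus $\leq 10$}, in: Algebraic geometry and commutative algebra, Vol. I, Kinokuniya, 1988.

\bibitem{Mu99}
S.~Mukai, {\it Duality of polarized K3 surfaces}, in: New trends in algebraic geometry, London Math. Soc. Lecture Note Ser. {\bf 264}, 1999.

\bibitem{Or97}
D.~Orlov, {\it Equivalences of derived categories and K3 surfaces}, J. Math. Sci. {\bf 84} (1997), 1361--1381.

\bibitem{Or02}
D.~Orlov, {\it Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv. Math. {\bf 66} (2002), 569--594.

\bibitem{Vi}
A.~Vishik, {\it On the $p$-primary and $p$-adic cases of the Isotropy Conjecture}, arXiv:2601.07947.

\end{thebibliography}

\end{document}
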